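\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\renewcommand{\AA}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Zhat}{\widehat{\ZZ}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\FFbar}{\overline{\FF}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\OO}{\mathcal O}
\newcommand{\calU}{\mathcal U}
\newcommand{\p}{\mathfrak p}
\newcommand{\aA}{\mathfrak a}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\bT}{\mathbf T}
\newcommand{\bD}{\mathbf D}
\newcommand{\ad}{{\operatorname{ad}}}
\newcommand{\scn}{{\operatorname{sc}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
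\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ord}{ord}
\newcommand{\norm}[1]{\left\|#1\right\|}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{Varieties with large Galois action on their cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a smooth projective family over an open subset of affine space over a number field. If its monodromy group is of type $A$ and involves no outer automorphisms, we show that for almost all rational fibres the adelic Galois image on cohomology has uniformly bounded index in that of the family. There is no restriction on Hodge numbers; for example, the result applies to cyclic covers of odd degree of any projective space. The main step is an analogue of the Masser--W\"ustholz bound for exceptional primes that does not involve abelian varieties. For monodromy of other types, it produces a semisimple subgroup of full rank.
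\end{abstract}

\maketitle

\section{Introduction}

Let $k\subseteq\CC$ be a number field, and let $U$ be a smooth, geometrically connected, quasi-projective variety over $k$ with a point $u_0\in U(k)$. Let $X\to U$ be a smooth projective morphism of pure relative dimension. Fix $i\geq0$, and let $\Lambda$ be $H^i(X_{u_0}(\CC),\ZZ)$ modulo torsion. More generally, if a finite group $\Sigma$ acts on $X$ over $U$, we allow $\Lambda$ to be the sublattice fixed by an idempotent of $\QQ[\Sigma]$. \'Etale cohomology gives a representation
\[
\rho\colon\pi_1(U)\to\GL(\Lambda\otimes\Zhat).
\]
Pulling it back by a point $u\in U(k)$ gives the action $\rho_u$ of $G_k=\Gal(\kbar/k)$ on the cohomology of the fibre $X_u$. We ask how close $\rho_u(G_k)$ is to $\Pi:=\rho(\pi_1(U))$ for a typical $u$.

For elliptic curves this was answered by Duke \cite{Duke} and Jones \cite{Jones} over $\QQ$, and by Zywina \cite{Zyw10} over all other number fields. For families of abelian varieties over a rational base, the index $[\Pi:\rho_u(G_k)]$ is bounded on a set of density one \cite{LSTX,Zyw23}. Hilbert's irreducibility theorem treats only finitely many primes $\ell$ at a time, and all of these papers dispose of the large primes with the estimates of Masser and W\"ustholz \cite{MW}. Those estimates turn a Galois-stable subgroup into an isogeny. So does the recent deduction of Serre's uniformity from the Bombieri--Lang conjecture \cite{Turcas}. For the cohomology of a general variety, no such construction is available.

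\subsection{Statement of results}

Let $\bG\subseteq\GL(\Lambda\otimes\QQ)$ be the identity component of the Zariski closure of the monodromy group of $U(\CC)$. It is semisimple \cite[\S4.2]{Del71}. We call the family \emph{inner} if the monodromy group acts on $\bG_\CC$ by inner automorphisms. We say that it has \emph{type $A$} if every simple factor of $\bG_\CC$ is isogenous to a special linear group.

When $U$ is open in $\AA^r_k$, fix a norm on $\RR\otimes_\ZZ\OO_k^r$ and put
\[
B(x)=\{u\in\OO_k^r\cap U(k):\norm{u}\leq x\}.
\]

\begin{thm}\label{T:main}
Suppose that $U$ is open in $\AA^r_k$ and that the family is inner and of type $A$. There are constants $C$ and $\beta$ such that
\[
\frac{|\{u\in B(x):[\Pi:\rho_u(G_k)]>C\}|}{|B(x)|}\ll\frac{(\log x)^\beta}{x^{[k:\QQ]/2}}.
\]
\end{thm}

Elliptic curves over $\QQ$ show that one cannot always take $C=1$. Here is an example in arbitrary dimension.

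\begin{cor}\label{C:cyclic}
Let $m\geq3$ be odd, let $d$ be a positive multiple of $m$, and let $i\geq1$. Let $U$ be the space of non-singular forms $F$ of degree $d$ in $i+1$ variables, and let $X_F$ be the cyclic cover $y^m=F$ of $\PP^i$. The conclusion of Theorem~\ref{T:main} holds for $H^i(X_F)$ over every number field.
\end{cor}

Taking $m=d$ gives smooth hypersurfaces of every dimension and every odd degree $d\geq 3$. In general the Hodge structures that occur are not in the tensor category generated by abelian varieties.

The new ingredient is the following theorem, which holds for monodromy of any type. Let $h$ be the logarithmic height for a projective embedding of $U$. Write $\rho_m$ for $\rho$ modulo $m$ and $\rho_{\ell^\infty}$ for its $\ell$-adic component, and likewise for $\rho_u$. For $\Gamma\subseteq\GL_n(\FF_\ell)$, let $\Gamma^+$ be the subgroup generated by the elements of order $\ell$. For large $\ell$, the group $\bG$ has a semisimple reduction $\bG_{\FF_\ell}$.

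\begin{thm}\label{T:height}
Suppose that the family is inner. Fix a prime $\ell_0$ and an integer $J$. There are constants $c$ and $\gamma$ with the following property. If $u\in U(k)$ satisfies
\begin{equation}\label{E:index}
[\rho_{\ell_0^\infty}(\pi_1(U)):\rho_{u,\ell_0^\infty}(G_k)]\leq J,
\end{equation}
then for every prime $\ell>c\,(2+h(u))^\gamma$ there is a connected semisimple $\FF_\ell$-subgroup $\bH\subseteq\bG_{\FF_\ell}$, of the same absolute rank as $\bG$, such that
\[
\big(\rho_{u,\ell}(G_k)\cap\bG(\FF_\ell)\big)^+=\bH(\FF_\ell)^+.
\]
In particular, if the family has type $A$, then $\rho_{u,\ell}(G_k)\supseteq\bG(\FF_\ell)^+$.
\end{thm}

The closest earlier results concern a single variety. Hui \cite{Hui} proved that its mod $\ell$ and $\ell$-adic monodromy groups have the same semisimple rank for all large $\ell$, and Hui and Larsen \cite{HL} deduced maximality of the image in type $A$. They do not bound the exceptional primes as the variety moves, which is what a density theorem with uniform index requires.

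\begin{remark}
We use one very recent result: the zero-free half-plane for Dedekind zeta functions in the preprints of Cureton--Thorner \cite{CT} and Liu \cite{Liu}, which extend \cite{OAI}. It is stated as Theorem~\ref{T:zero-free}. It is a weak form of the generalized Riemann hypothesis, and it enters only through Proposition~\ref{P:Chebotarev}.
\end{remark}

\subsection{The other types}

A simple group that is not of type $A$ has proper semisimple subgroups of full rank, such as $\Sp_{2a}\times\Sp_{2b}\subseteq\Sp_{2a+2b}$. We can exclude them when the family degenerates enough.

\begin{thm}\label{T:other}
Suppose that $U$ is open in $\AA^r_k$ and that the family is inner.
\begin{enumerate}
\item[(i)] There are $\ell_1$ and $\beta$ such that, for all but a proportion $O((\log x)^\beta x^{-[k:\QQ]/2})$ of $u\in B(x)$, a group $\bH$ as in Theorem~\ref{T:height} exists for every $\ell\geq\ell_1$.
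\item[(ii)] Suppose that some power of the local monodromy around a divisor in $\AA^r-U$ is a unipotent element of $\bG$ that lies in no proper connected semisimple subgroup of $\bG_\CC$ of full rank. Then $[\Pi:\rho_u(G_k)]$ is bounded on a set of $u$ of density one.
\end{enumerate}
\end{thm}

Part (ii) applies, for instance, when $\bG$ is a full symplectic group and a local monodromy is unipotent with a single Jordan block.

We have not been able to prove the bounded index statement for all families. For the family of all hypersurfaces of a given degree and odd dimension, part (i) applies, but it leaves open the possibility that $\bH$ is a product of smaller symplectic groups for some very large $\ell$.

\subsection{Overview of proof}

In \S\ref{S:criterion} we reduce Theorem~\ref{T:main} to conditions modulo one fixed integer and modulo each prime. As in \cite{Duke,Zyw10}, the large sieve handles the primes up to any power of $\log x$; see \S\ref{S:sieve}.

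Theorem~\ref{T:height} is proved in \S\ref{S:large}. From a sequence of counterexamples we form an ultraproduct of the mod $\ell$ images, and take its Zariski closure $\bM$. A polynomial relation among the characteristic polynomials on a component of $\bM$ can be tested on Frobenius elements of norm $\ell^{o(1)}$. It must then hold in characteristic zero, and hence throughout the family. This forces $\bM$ to contain a maximal torus of $\bG$ and to have \emph{connected} image in the adjoint group. By connectedness, a character of that image is a Galois character of a fixed number field. The local results of \S\ref{S:characters} show that a power of it comes from a Hecke character. Applying the same argument to the sum of $\rho$ and this Hecke character shows that the character is trivial. So the image is semisimple. The remaining theorems are deduced in \S\ref{S:proof}.

The use of small Frobenius primes goes back to Serre's treatment of elliptic curves under GRH \cite{Ser81}. The analysis of characters follows \cite{Ser72} and Larson--Vaintrob \cite{LV}. Comparing monodromy groups through their varieties of characteristic polynomials is also an idea of Serre; see \cite{LP}. Ultraproducts were applied to mod $\ell$ monodromy over function fields in \cite{CHT}.

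\subsection*{Notation and conventions}

Put $n=\operatorname{rank}\Lambda$ and $\Pi_g=\rho(\pi_1(U_{\kbar}))$. Then $\Pi=\Pi_g\,\rho_u(G_k)$ for every $u$, and $\rho_{\ell^\infty}(\pi_1(U))$ normalizes $\bG_{\QQ_\ell}$. We write $\bG^\scn$ and $\bG^\ad$ for the simply connected and adjoint forms of $\bG$. The map $\ch\colon\GL_n\to\AA^n$ takes a matrix to the coefficients of its characteristic polynomial. Constants may depend on $k$, the family, and the chosen norm and height, but never on $u$ or $\ell$.

Fix $N$ such that the family and $u_0$ spread out over a smooth model $\calU$ of $U$ over $\OO_k[1/N]$. Then $\rho_{\ell^\infty}$ factors through $\pi_1(\calU[1/\ell])$. At a closed point of norm $q$ prime to $\ell$, the characteristic polynomial of geometric Frobenius has integer coefficients, is independent of $\ell$, and has roots of absolute value $q^{i/2}$ \cite{Del74,KM}. A prime $\p$ of $k$ is \emph{bad} for $u$ if $\p\mid N$ or $u\notin\calU(\OO_{k,\p})$. We have
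\begin{equation}\label{E:bad}
\sum_{\p\text{ bad for }u}\log N(\p)\ll1+h(u).
\end{equation}

\section{Criterion for large Galois action}\label{S:criterion}

For large $\ell$, let $S_\ell$ be the image of $\bG^\scn(\ZZ_\ell)$ in $\GL(\Lambda\otimes\ZZ_\ell)$. Its reduction is $\bG(\FF_\ell)^+$, and it is normalized by $\rho_{\ell^\infty}(\pi_1(U))$. The monodromy group of $U(\CC)$ is finitely generated, so a subgroup of finite index lies in the image of $\bG^\scn(\QQ)$. By strong approximation \cite[\S5]{Nori}, for every sufficiently large $\ell_1$ the group $\Pi_g$ has an open subgroup of the form
\begin{equation}\label{E:strong}
\Omega\times\prod_{\ell\geq\ell_1}S_\ell,\qquad\Omega\text{ open in }\prod_{\ell<\ell_1}\bG(\QQ_\ell).
\end{equation}
Fix such an $\ell_1\geq 5$, large enough for Lemmas~\ref{L:lifting} and~\ref{L:simple}.

\begin{prop}\label{P:criterion}
There are integers $m_0$ and $C$ with the following property. Suppose that $u\in U(k)$ satisfies
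\begin{enumerate}
\item[(a)] $\rho_{u,m_0}(G_k)=\rho_{m_0}(\pi_1(U))$,
\item[(b)] $\rho_{u,\ell}(G_k)\supseteq\bG(\FF_\ell)^+$ for all $\ell\geq\ell_1$.
\end{enumerate}
Then $[\Pi:\rho_u(G_k)]\leq C$. Condition \textup{(a)} alone implies that $\rho_{u,2^\infty}(G_k)=\rho_{2^\infty}(\pi_1(U))$.
\end{prop}

\begin{proof}
Let $S$ be the finite set of primes that are less than $\ell_1$ or divide the pro-order of $\Omega$. The image $\Pi_S$ of $\Pi$ in $\prod_{\ell\in S}\GL_n(\ZZ_\ell)$ has open Frattini subgroup \cite[\S10.6]{SerMW}. We can therefore choose $m_0$ so that (a) forces $H:=\rho_u(G_k)$ to surject onto $\Pi_S$. This gives the last assertion.

Let $\ell\geq\ell_1$. Let $P$ be the group of elements of $\rho_{u,\ell^\infty}(G_k)$ whose reduction lies in $\bG(\FF_\ell)^+$. The quotient $P/(P\cap S_\ell)$ is a pro-$\ell$ group, and $\bG(\FF_\ell)^+$ is perfect. So by (b), the group $P\cap S_\ell$ reduces onto $\bG(\FF_\ell)^+$. Lemma~\ref{L:lifting} gives $P\supseteq S_\ell$.

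Now view $S_\ell$ as a subgroup of $\GL_n(\Zhat)$. By Goursat's lemma, $S_\ell/(H\cap S_\ell)$ is a quotient of a closed subgroup of $\prod_{\ell'\neq\ell}\GL_n(\ZZ_{\ell'})$. It is trivial by Lemmas~\ref{L:lifting} and~\ref{L:simple}. Hence $H\supseteq\prod_{\ell\geq\ell_1}S_\ell$.

It remains to treat the small primes. Choose a closed subgroup $H_1\subseteq H$ which is minimal among those with image $\Omega\times\{1\}$ in $\Pi_S$. The kernel of $H_1\to\Omega$ lies in the Frattini subgroup of $H_1$, so only primes in $S$ divide the pro-order of $H_1$. For $\ell\notin S$, the image of $H_1$ in $\GL_n(\ZZ_\ell)$ is therefore finite. By Jordan's theorem it satisfies the identity $[a^w,b^w]=1$, where $w\geq 1$ depends only on $n$. Thus $H$ contains the closed subgroup $\Omega'\subseteq\Omega$ generated by the elements $[a^w,b^w]$ with $a,b\in\Omega$. The Lie algebras of $\Omega/\Omega'$ are both abelian and semisimple, so $\Omega'$ is open in $\Omega$.

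We conclude that $[\Pi:H]=[\Pi_g:\Pi_g\cap H]$ is at most the index of $\Omega'\times\prod_{\ell\geq\ell_1}S_\ell$ in $\Pi_g$.
\end{proof}

\section{The Chebotarev theorem and the large sieve}\label{S:sieve}

\begin{thm}[Cureton--Thorner \cite{CT}; Liu {\cite[Main theorem]{Liu}}]\label{T:zero-free}
For every number field $L$, the function $\zeta_L(s)$ and all Hecke $L$-functions of finite order over $L$ have no zeros with $\operatorname{Re}s>31/32$.
\end{thm}

Liu obtains a smaller constant. Any absolute constant less than $1$ would do for us.

\begin{prop}\label{P:Chebotarev}
There is an absolute constant $c_1$ with the following property. Let $L/k$ be a Galois extension with absolute discriminant $d_L$, and let $y\geq([L:\QQ]\log(3|d_L|))^{c_1}$. Then each conjugacy class of $\Gal(L/k)$ is the Frobenius class of $\gg y/([L:k]\log y)$ unramified primes of norm at most $y$.
\end{prop}

\begin{proof}
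The explicit formula of Lagarias and Odlyzko \cite{LO} expresses the Chebyshev function of a class $\mathcal C$ in terms of the zeros of $\zeta_L$. Using Theorem~\ref{T:zero-free} in place of GRH, it gives
\[
\psi_{\mathcal C}(y)=\frac{|\mathcal C|}{[L:k]}\,y+O\Big(y^{31/32}(\log y)^2\big([L:\QQ]\log(3|d_L|)\big)^2\Big).
\]
In the stated range, the error term and the contribution of higher prime powers are less than half of the main term.
\end{proof}

\begin{prop}\label{P:sieve}
Suppose that $U$ is open in $\AA^r_k$. There is a constant $c_2$ such that, for all $m\geq2$,
\[
\frac{|\{u\in B(x):\rho_{u,m}(G_k)\neq\rho_m(\pi_1(U))\}|}{|B(x)|}\ll\frac{m^{c_2}\log x}{x^{[k:\QQ]/2}}.
\]
\end{prop}

\begin{proof}
Removing a hypersurface from $U$ does not change $\Pi$, and discards a proportion $O(x^{-[k:\QQ]})$ of $B(x)$. So we may assume that $U$ is affine. Enlarge $N$ so that $\calU$ is the complement of a relative normal crossings divisor in a smooth projective scheme. Put $Q=x^{[k:\QQ]/2}$. We may assume that $Q>m^{c_2}$, since otherwise there is nothing to prove.

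Let $G=\rho_m(\pi_1(U_{\kbar}))$, so $|G|\leq m^{n^2}$. Let $k_m/k$ be the Galois extension cut out by $\rho_m(\pi_1(U))/G$. It lies in the field cut out by $\rho_{u_0,m}$. Hence it is unramified outside $Nm$, and its degree and the logarithm of its discriminant are at most $m^{O(1)}$. By Proposition~\ref{P:Chebotarev}, there are $\gg Q/(m^{n^2}\log Q)$ primes $\p$ that split completely in $k_m$ and satisfy $Q^{1/2}\leq N(\p)\leq Q$.

Take such a $\p$ and fix a prime of $k_m$ above it. If $c_2$ is large, its residue characteristic does not divide $Nm|G|$. The geometrically connected $G$-cover of $U_{k_m}$ defined by $\rho_m$ then reduces to a geometrically connected $G$-cover of $\calU_{\FF_\p}$, by the specialization theorem for prime-to-$p$ fundamental groups. The uniform equidistribution estimate of \cite[Proposition~5.1]{Kow} shows that a conjugacy class $\mathcal C$ of $G$ is the Frobenius class of
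\[
\frac{|\mathcal C|}{|G|}N(\p)^r+O\big(|G|^{O(1)}N(\p)^{r-1/2}\big)\geq\frac{N(\p)^r}{2|G|}
\]
points of $\calU(\FF_\p)$.

The points $u$ for which $\rho_{u,m}(G_{k_m})$ misses $\mathcal C$ avoid these residue classes. By the large sieve \cite[\S12.1]{SerMW}, they form a proportion $\ll|G|\,m^{n^2}(\log Q)/Q$ of $B(x)$. Sum over $\mathcal C$. For every remaining $u$, the group $\rho_{u,m}(G_{k_m})$ meets all conjugacy classes of $G$, and so equals $G$. This implies $\rho_{u,m}(G_k)=\rho_m(\pi_1(U))$.
\end{proof}

\section{Characters in the cohomology of a fibre}\label{S:characters}

We need bounds on inertia that are uniform in the fibre, including at its bad primes. The argument for the first lemma is due to Umezaki \cite{Ume}. We recall it because we also need it when $\p\mid\ell$.

\begin{lemma}\label{L:inertia}
There is an integer $e\geq1$ such that, for all $u\in U(k)$, all $\ell$ and all primes $\p$ of $k$, the inertia group at $\p$ acts on the Weil--Deligne representation of $\rho_{u,\ell^\infty}$ through a group of order dividing $e$.
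\end{lemma}

\begin{proof}
A finite subgroup of $\GL_n$ in characteristic zero with bounded exponent has bounded order. So it suffices to bound the exponent. We do this for all cohomology groups of a smooth $Y\subseteq\PP^M$ over $k_\p$ of pure dimension $d$, with $M$ and $\deg Y$ bounded, by induction on $d$. The Betti numbers of $Y$ are bounded, and the case $d=0$ is clear.

Apply the inductive hypothesis to a smooth hyperplane section. By the weak Lefschetz theorem and Poincar\'e duality, there is a bounded $e'$ such that $\tau^{e'}$ acts trivially in degrees $j\neq d$, for every $\tau$ in inertia. The alternating sum of the traces of an inertia element on the Weil--Deligne representations of the $H^j(Y)$ is a rational integer, both for $\p\nmid\ell$ and for $\p\mid\ell$ \cite[Theorems~B and~D]{Och}. Hence all powers of $\tau^{e'}$ have rational trace in degree $d$. A matrix of finite order and bounded size with this property has bounded order.
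\end{proof}

For each $\ell$, fix a place $\lambda$ of $\Qbar$ above $\ell$, and identify its residue field with $\FFbar_\ell$. Put $\Lambda^{a,b}=\Lambda^{\otimes a}\otimes(\Lambda^\vee)^{\otimes b}$. We view characters of $G_k$ as functions on ideals by class field theory.

\begin{lemma}\label{L:characters}
Fix $a,b\geq0$. There are integers $E\geq 1$ and $B$ such that the following holds for all large $\ell$ and all $u\in U(k)$. If $\theta\colon G_k\to\FFbar_\ell^\times$ is a subquotient of $\Lambda^{a,b}\otimes\FFbar_\ell$ under $\rho_{u,\ell}$, then $\theta^E$ is unramified away from $\ell$, and there are integers $m_\tau$ with $|m_\tau|\leq B$ such that
\[
\theta^E(\alpha\OO_k)=\prod_{\tau\colon k\hookrightarrow\Qbar}\tau(\alpha)^{m_\tau}\bmod\lambda
\]
for all $\alpha\in k^\times$ prime to $\ell$.
\end{lemma}

\begin{proof}
Take $E=2e^2$. By Lemma~\ref{L:inertia}, $\theta^E$ is unramified away from $\ell$. It is also trivial at the infinite places.

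Let $\p\mid\ell$. Since $\ell$ is large, $k_\p/\QQ_\ell$ is unramified and $\ell\nmid e$. By Lemma~\ref{L:inertia}, the representation $\Lambda^{a,b}\otimes\QQ_\ell$ is semistable over $F=k_\p(\ell^{1/e})$. After a fixed Tate twist, its Hodge--Tate weights lie in $[0,w]$ with $w=i(a+b)$. Caruso's theorem \cite{Car} says that, when $ew<\ell-1$, the tame inertia weights of the reduction of such a representation lie in $[0,ew]$.

Thus on the inertia group of $F$ we have $\theta=\prod_j\omega_{F,j}^{c_j}$ with bounded $c_j$, where the $\omega_{F,j}$ are the fundamental characters of $F$ of level $[\FF_\p:\FF_\ell]$. The corresponding characters $\omega_j$ of $k_\p$ restrict to $\omega_{F,j}^e$. Therefore $\theta^{e^2}=\prod_j\omega_j^{ec_j}$ on the inertia group of $k_\p$. Under local reciprocity, the $\omega_j$ correspond, up to inversion, to the embeddings $\FF_\p\hookrightarrow\FFbar_\ell$. Global reciprocity now gives the formula.
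\end{proof}

\section{Galois images modulo large primes}\label{S:large}

In this section we prove Theorem~\ref{T:height}.

\subsection{Passing to a limit}

Since the family is inner, the outer action of $\pi_1(U)$ on $\bG_{\QQ_\ell}$ factors through $G_k$, and so can be computed at $u_0$. By a theorem of Serre (see \cite[Proposition~6.14]{LP}), there is one finite extension of $k$ over which the Zariski closure of the image of $\rho_{u_0,\ell^\infty}$ is connected for every $\ell$. Replacing $k$ by this extension changes $J$ by a bounded factor, and for large $\ell$ it does not change the set of elements of order $\ell$ in $\rho_{u,\ell}(G_k)$. So we may assume that all of $\pi_1(U)$ acts on $\bG_{\Qbar_\ell}$ by inner automorphisms. The same then holds for $\bG_{\FFbar_\ell}$ when $\ell$ is large.

Suppose that the theorem is false. Then for each $j\geq1$ there is a counterexample $(u_j,\ell_j)$ satisfying \eqref{E:index} and $\ell_j>j(2+h(u_j))^j$. In particular,
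\begin{equation}\label{E:small height}
\log\big(h(u_j)+\log\ell_j\big)=o(\log\ell_j).
\end{equation}
Fix a non-principal ultrafilter on the indices; ``almost all $j$'' refers to it. The ultraproduct $\FF$ of the fields $\FFbar_{\ell_j}$ is an uncountable algebraically closed field of characteristic zero. Let $\Gamma\subseteq\GL_n(\FF)$ be the ultraproduct of the groups $\Gamma_j=\rho_{u_j,\ell_j}(G_k)$, and let $\bM$ be its Zariski closure. The group $\bM$ normalizes $\bG_\FF$, and conjugation gives a homomorphism $\bM\to\bG_\FF^\ad$. We denote its image by $\overline{\bM}$.

\subsection{Rank and connectedness}

\begin{lemma}\label{L:relations}
Let $\sigma\in\Gamma$. If $F\in\ZZ[t_1,\dots,t_n]$ vanishes on $\ch(\sigma\bM^\circ)$, then it vanishes on $\ch(\sigma\bM^\circ\bG_\FF)$.
\end{lemma}

\begin{proof}
Represent $\sigma$ by elements $\sigma_j\in G_k$. The group $\bM^\circ$ is defined by finitely many equations. So $\Gamma\cap\bM^\circ$ is the ultraproduct of groups $\rho_{u_j,\ell_j}(G_{K_j})$, where $K_j/k$ is Galois of degree $[\bM:\bM^\circ]$ and lies in the field cut out by $\rho_{u_j,\ell_j}$.

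Put $\Pi_0=\rho_{\ell_0^\infty}(\pi_1(U))$. It is a compact $\ell_0$-adic Lie group, so it has only finitely many open subgroups of each index. By \eqref{E:index}, there is an open normal subgroup $\Pi_1$ of $\Pi_0$ contained in $\rho_{u_j,\ell_0^\infty}(G_{K_j})$ for almost all $j$. The coset $Y=\rho_{u_j,\ell_0^\infty}(\sigma_j)\Pi_1$ is the same for almost all $j$.

We claim that $F$ vanishes on $\ch(Y)$. If not, then $F\circ\ch$ is nowhere zero on some coset $Y'\subseteq Y$ of an open normal subgroup $\Pi_2$ of $\Pi_0$. Choose $\tau_j\in\sigma_jG_{K_j}$ with $\rho_{u_j,\ell_0^\infty}(\tau_j)\in Y'$. Let $L_j$ be the compositum of $K_j$ and the field cut out by $G_k\to\Pi_0/\Pi_2$. It has bounded degree, and it is ramified over $k$ only at primes that divide $\ell_0\ell_j$ or are bad for $u_j$. By \eqref{E:bad}, both $\log|d_{L_j}|$ and the number of these primes are $\ll h(u_j)+\log\ell_j$.

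By Proposition~\ref{P:Chebotarev} and \eqref{E:small height}, there is a prime $\p_j$, not among these, such that $\log N(\p_j)=o(\log\ell_j)$ and some geometric Frobenius $\phi_j$ at $\p_j$ agrees with $\tau_j$ on $L_j$. The rational number
\[
F\big(\ch\rho_{u_j,\ell_0^\infty}(\phi_j)\big)=F\big(\ch\rho_{u_j,\ell_j^\infty}(\phi_j)\big)
\]
is non-zero and has logarithmic height $O(\log N(\p_j))=o(\log\ell_j)$. It is therefore non-zero modulo $\ell_j$. But the elements $\rho_{u_j,\ell_j}(\phi_j)$ define a point of $\sigma\bM^\circ$, where $F\circ\ch$ vanishes. This contradiction proves the claim.

Let $\pi'\subseteq\pi_1(U)$ be the inverse image of $\Pi_1$. The inverse image of $Y$ is a coset $\widetilde Y$ of $\pi'$. For any $\ell$, the Frobenius elements of closed points are dense in $\pi_1(\calU[1/\ell_0\ell])$, and their characteristic polynomials at $\ell_0$ and at $\ell$ agree. By the claim, $F\circ\ch$ vanishes on $\rho_{\ell^\infty}(\widetilde Y)$, and so on $\rho_\ell(\widetilde Y)$.

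Hence $F\circ\ch$ vanishes on $\sigma\Gamma'$, where $\Gamma'$ is the ultraproduct of the groups $\rho_{\ell_j}(\pi')$. Since $\pi'$ has finite index, $\Gamma'$ contains subgroups of finite index in $\Gamma$ and in the ultraproduct of the groups $\bG(\FF_{\ell_j})^+$. The latter ultraproduct is Zariski dense in $\bG_\FF$, by the Lang--Weil bound. So the Zariski closure of $\Gamma'$ contains $\bM^\circ\bG_\FF$.
\end{proof}

\begin{prop}\label{P:connected}
The group $\bM^\circ$ contains a maximal torus of $\bG_\FF$, and $\overline{\bM}$ is connected.
\end{prop}

\begin{proof}
Every component of $\bM$ has the form $\sigma\bM^\circ$ with $\sigma\in\Gamma$. Let $V\subseteq\AA^n_\QQ$ be the smallest subvariety over $\QQ$ with $\ch(\sigma\bM^\circ)\subseteq V(\FF)$. Choose a point $s\in\sigma\bM^\circ$ that is generic over a countable field of definition. Then $\ch(s)$ has transcendence degree $\dim V$ over $\QQ$. The unipotent part of $s$ lies in $\bM^\circ$, so we may replace $s$ by its semisimple part.

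Let $\bD\subseteq\bM$ be the Zariski closure of the group generated by $s$. Its dimension is the rank of the multiplicative group generated by the eigenvalues of $s$. Hence $\dim\bD\geq\dim V$.

The image $\overline s$ of $s$ in $\bG^\ad_\FF$ is semisimple, so it lies in the image of a maximal torus $\bT$ of $\bG_\FF$. Then $\bT$ commutes with $s$. The group $\bD\bT$ is thus diagonalizable, and $\ch$ has finite fibres on it. By Lemma~\ref{L:relations}, $\ch$ maps $s\bD^\circ\bT$ into $V$. Therefore
\[
\dim\bD^\circ\bT\leq\dim V\leq\dim\bD^\circ,
\]
and so $\bT\subseteq\bD^\circ\subseteq\bM^\circ$. It follows that $\overline s$ lies in the image of $\bM^\circ$. As the component was arbitrary, $\overline{\bM}$ is connected.
\end{proof}

\begin{remark}\label{R:augment}
Let $\psi$ be an algebraic Hecke character of $k$ with conductor $1$ and values in a number field $L$. It defines an abelian representation of $G_k$ on $\OO_L\otimes\Zhat$, which we view as a representation of $\pi_1(U)$. Lemma~\ref{L:relations} and Proposition~\ref{P:connected} also hold for $\rho\oplus\psi$, with $\bG$ acting trivially on the second summand. Indeed, the Frobenius polynomials are still rational, independent of $\ell$, and of logarithmic height $O(\log N(\p))$. So we need only check \eqref{E:index}, with a larger $J$.

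The groups $\rho_{u_j,\ell_0^\infty}(G_k)$ contain a fixed open subgroup of $\bG(\QQ_{\ell_0})$. Its closed commutator subgroup is again open in $\bG(\QQ_{\ell_0})$, and it lies in the $\ell_0$-adic image of $\rho_{u_j}\oplus\psi$ because $\psi$ is abelian. That image thus contains a subgroup of bounded index in the geometric monodromy group, as required.
\end{remark}

\subsection{Semisimplicity}

\begin{prop}\label{P:semisimple}
The group $(\bM\cap\bG_\FF)^\circ$ is semisimple and has the same rank as $\bG$.
\end{prop}

\begin{proof}
We first show that every character $\chi$ of $\overline{\bM}$ is trivial. As a representation of $\bM$, it is a subquotient of $\Lambda^{a,b}\otimes\FF$ for some $a$ and $b$. So $\chi|_\Gamma$ is the ultraproduct of characters $\theta_j$ of $G_k$ to which Lemma~\ref{L:characters} applies. The exponents $(m_\tau)$ are the same for almost all $j$.

If $\alpha\in\OO_k^\times$, then $\prod_\tau\tau(\alpha)^{m_\tau}$ is congruent to $1$ modulo primes of infinitely many residue characteristics, and so equals $1$. Let $\kappa$ be the class number of $k$. We can then define an algebraic Hecke character, with values in the Galois closure $L$ of $k$, by
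\[
\psi(\aA)=\prod_\tau\tau(\alpha)^{m_\tau},\qquad\text{where }\aA^\kappa=\alpha\OO_k.
\]
For almost all $j$, the character $\theta_j^{E\kappa}$ is the reduction of $\psi$ at the chosen place above $\ell_j$.

Let $\bM'\subseteq\bM\times(\OO_L\otimes\FF)^\times$ be the analogue of $\bM$ for $\rho\oplus\psi$. The chosen places define a ring homomorphism $\iota\colon\OO_L\otimes\FF\to\FF$. The identity $\chi(g)^{E\kappa}=\iota(z)$ holds on a Zariski dense set of points $(g,z)\in\bM'$, and hence on all of $\bM'$. By Remark~\ref{R:augment}, $\bM'$ contains $\bT\times\{1\}$ for some maximal torus $\bT$ of $\bG_\FF$. Thus $\chi$ is trivial on $\bT$. The image of $\bT$ is a maximal torus of the connected group $\overline{\bM}$, so $\chi=1$.

The Lie algebra of the unipotent radical of $\overline{\bM}$ is a sum of root spaces for $\bT$. These roots are all positive for some ordering, since the radical and the torus lie in a common Borel subgroup. Their sum is the restriction of a character of $\overline{\bM}$, so it is zero. Hence the unipotent radical is trivial. A connected reductive group with no non-trivial characters is semisimple, so $\overline{\bM}$ is semisimple.

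Finally, $(\bM\cap\bG_\FF)^\circ$ maps with finite kernel onto a normal subgroup of $\overline{\bM}$ that contains a maximal torus. That subgroup must be $\overline{\bM}$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:height}}

Let $\bN_j$ be the algebraic group attached to $\Gamma_j$ in Lemma~\ref{L:Nori}. It is a product of a bounded number of one-parameter groups $t\mapsto g^t$ with $g\in\Gamma_j$ unipotent. So the groups $\bN_j$ have bounded degree, and their ultraproduct is an algebraic subgroup $\bN$ of $\bM$. By Lemma~\ref{L:Nori}, $\bN$ is normal in $\bM$ and $\bM^\circ/\bN$ is commutative. By Proposition~\ref{P:semisimple}, the group $(\bM\cap\bG_\FF)^\circ$ is perfect, so it equals $(\bN\cap\bG_\FF)^\circ$.

In a bounded family of algebraic groups, having a semisimple identity component of given rank is a constructible condition. Therefore
\[
\bH_j:=(\bN_j\cap\bG_{\FF_{\ell_j}})^\circ_{\mathrm{red}}
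\]
is semisimple of the same rank as $\bG$ for almost all $j$. It is defined over $\FF_{\ell_j}$, and
\[
\bH_j(\FF_{\ell_j})^+\subseteq\bN_j(\FF_{\ell_j})^+\subseteq\Gamma_j.
\]
Conversely, let $g\in\Gamma_j\cap\bG(\FF_{\ell_j})$ have order $\ell_j$. Since $\ell_j$ is large, the group $t\mapsto g^t$ lies in $\bG_{\FF_{\ell_j}}$ as well as in $\bN_j$, and so $g\in\bH_j$. Thus $(u_j,\ell_j)$ is not a counterexample, which is a contradiction.

For the last assertion of the theorem, note that a root system of type $A$ has no proper subsystem of the same rank. \qed

\section{Fibres with large Galois action}\label{S:proof}

\subsection{Proof of Theorem~\ref{T:main} and Theorem~\ref{T:other}(i)}\label{SS:main}

For $u\in B(x)$ we have $h(u)\ll\log x$. Apply Theorem~\ref{T:height} with $\ell_0=2$ and $J=1$. It gives constants $c'$ and $\gamma\geq1$ such that its conclusion holds for all $\ell>c'(\log x)^\gamma$ and all $u\in B(x)$ that satisfy condition (a) of Proposition~\ref{P:criterion}.

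Let $B'(x)$ be the set of $u\in B(x)$ such that $\rho_{u,m}(G_k)=\rho_m(\pi_1(U))$ for $m=m_0$ and for every prime $m\leq c'(\log x)^\gamma$. By Proposition~\ref{P:sieve},
\[
\frac{|B(x)-B'(x)|}{|B(x)|}\ll\frac{(\log x)^\beta}{x^{[k:\QQ]/2}},\qquad\beta=\gamma(c_2+1)+1.
\]
Let $u\in B'(x)$. For $\ell_1\leq\ell\leq c'(\log x)^\gamma$, the group $\rho_{u,\ell}(G_k)$ contains $\bG(\FF_\ell)^+$ by \eqref{E:strong}. For larger $\ell$, Theorem~\ref{T:height} applies. This proves Theorem~\ref{T:other}(i). In type $A$, both conditions of Proposition~\ref{P:criterion} hold for all $u\in B'(x)$, and Theorem~\ref{T:main} follows. \qed

\subsection{Proof of Theorem~\ref{T:other}(ii)}

Let $g\in\bG(\QQ)$ be the given unipotent element. Let $\delta=0$ be an equation for the divisor, with $\delta\in\OO_k[t_1,\dots,t_r]$ irreducible over $k$. In characteristic zero or greater than $3$, the connected semisimple subgroups of full rank correspond, up to conjugacy, to finitely many closed root subsystems. So for large $\ell$, the reduction of $g$ lies in no proper such subgroup of $\bG_{\FFbar_\ell}$.

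Call $\p$ \emph{useful} for $u$ if $u$ modulo $\p$ is a smooth point of the divisor that lies on no other component of $\AA^r-U$. We leave out finitely many $\p$, independently of $u$. By the Lang--Weil bound, for $\p$ in a set of positive density, this holds for a proportion $\gg1/N(\p)$ of the residue classes. By the Chinese remainder theorem, the density of those $u$ with no useful prime of norm at most $y$ tends to $0$ as $y\to\infty$.

Fix $y$ and let $x$ be large. Take $u\in B'(x)$ with a useful prime $\p$ of norm at most $y$, and let $\ell>c'(\log x)^\gamma$. Then $\p\nmid\ell$. The integer $v=\ord_\p\delta(u)$ satisfies $0<v\ll\log x$, so $v<\ell$ if $c'$ was chosen large enough. By Abhyankar's lemma, the image under $\rho_{u,\ell}$ of inertia at $\p$ contains a $\rho_\ell(\pi_1(U))$-conjugate of $g^v$, and hence of $g$. This conjugate lies in the group $\bH$ of Theorem~\ref{T:height}, so $\bH=\bG_{\FF_\ell}$.

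Proposition~\ref{P:criterion} now gives $[\Pi:\rho_u(G_k)]\leq C$. Since $C$ does not depend on $y$, we finish by letting $y\to\infty$. \qed

\subsection{Proof of Corollary~\ref{C:cyclic}}

Monodromy preserves the decomposition $H^i(X_F(\CC),\CC)=\bigoplus_{\zeta^m=1}V_\zeta$ into eigenspaces for a generator of the covering group. It acts trivially on $V_1=H^i(\PP^i(\CC),\CC)$. For $\zeta\neq1$, Carlson and Toledo \cite[\S\S6--7]{CaTo} show that it acts on $V_\zeta$ through a group generated by complex reflections, whose roots span $V_\zeta$ and form a single orbit. The non-trivial eigenvalue of these reflections is $\pm\zeta^{\pm1}$, which is not $\pm1$ because $m$ is odd. By their density theorem \cite[Theorem~7.2]{CaTo}, the projective image of such a group is finite or Zariski dense in the projective unitary group.

So $\bG_\CC$ acts on each $V_\zeta$ either trivially or through $\SL(V_\zeta)$. Each simple factor of $\bG_\CC$ is therefore the unique factor acting non-trivially on some $V_\zeta$, and is isogenous to $\SL(V_\zeta)$. Monodromy preserves this factor and acts on it by conjugation in $\GL(V_\zeta)$. Hence the family is inner and of type $A$, and Theorem~\ref{T:main} applies. \qed

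\appendix
\section{Group theory for $\GL_n$}

We record the known facts about finite and $\ell$-adic groups that were used above.

\begin{lemma}[{\cite[Theorems~B and~C]{Nori}}]\label{L:Nori}
Let $\ell$ be large in terms of $n$, and let $\Gamma\subseteq\GL_n(\FF_\ell)$. Let $\bN$ be the algebraic group generated by the one-parameter groups $t\mapsto g^t=\exp(t\log g)$, for $g\in\Gamma$ of order $\ell$. Then $\Gamma^+=\bN(\FF_\ell)^+$, and $\Gamma/\Gamma^+$ has an abelian subgroup whose index is bounded in terms of $n$.
\end{lemma}

\begin{lemma}\label{L:lifting}
Let $\ell$ be large. Then $\bG(\FF_\ell)^+$ is perfect, and no proper closed subgroup of $S_\ell$ surjects onto it. Every finite simple quotient of $S_\ell$ is of Lie type in characteristic $\ell$.
\end{lemma}

\begin{proof}
For $\ell\geq5$, the group $\bG^\scn(\FF_\ell)$ is a product of quasi-simple groups of Lie type in characteristic $\ell$, and $\bG(\FF_\ell)^+$ is its quotient by a central subgroup. For large $\ell$, no proper closed subgroup of $\bG^\scn(\ZZ_\ell)$ surjects onto $\bG^\scn(\FF_\ell)$ \cite[Proposition~2.6]{Lar}. So the kernel of $S_\ell\to\bG(\FF_\ell)^+$ lies in the Frattini subgroup, and all the assertions follow.
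\end{proof}

\begin{lemma}\label{L:simple}
Let $\ell$ be large in terms of $n$. No simple group of Lie type in characteristic $\ell$ is a quotient of a closed subgroup of $\prod_{\ell'\neq\ell}\GL_n(\ZZ_{\ell'})$.
\end{lemma}

\begin{proof}
Such a group would be a subquotient of $\GL_n(\FF_{\ell'})$ for a single $\ell'\neq\ell$, and $\ell'\geq5$ because $\ell$ is large. A non-abelian simple subquotient of $\GL_n(\FF_{\ell'})$ either has order bounded in terms of $n$ or is of Lie type in characteristic $\ell'$. No simple group is of Lie type in two different characteristics $\geq5$. For both facts, see \cite[\S6]{Ser13}.
\end{proof}

\end{document}
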